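\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CI{{\mathcal I}}
\def\LD{{\mathcal D}}
\def\ZST{\check{Z}^{ST}}
\def\Rt{R_{\mathrm{tree}}}
\def\Ra{R_{\mathrm{arc}}}
\DeclareMathOperator{\Thr}{Thr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\con}[2]{\left\langle #1 \,\middle|\, #2 \right\rangle}
\newcommand{\pf}{\noindent\underline{Proof.}\ }
\newcommand{\pfof}[1]{\medskip\noindent\underline{Proof of #1.}\ }
\newcommand{\rtb}{\hfill$\Box$\medskip}

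\begin{document}
\title{The lines of the Kontsevich integral and the Seifert form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker's rationality theorem writes each line of the Kontsevich integral of a knot with trivalent graphs whose edges carry Laurent polynomials divided by the Alexander polynomial. It does not control the numerators. We show that one finite-dimensional space of labels, read from a Seifert matrix, serves for all the lines at once, and that this space is optimal. In particular the numerators have degree at most the genus, which extends Ohtsuki's 2-loop bound to every loop order. The proof expresses the whole integral as a formal Gaussian integral with one variable for each band of a Seifert surface. We also find the linear span of each line over all knots with a given Seifert matrix, or with a given Alexander polynomial and bounded genus.
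\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 2000 Andrew Kricker proved Rozansky's conjecture that each line of the Kontsevich integral of a knot is described by finitely many graphs labelled with rational functions \cite{K1,R2}. This paper determines which rational functions are needed. The statement takes a few definitions.

Let $\Q^1(t)$ be the ring of rational functions with no pole at $t=1$, and write $\bar f(t)=f(t^{-1})$. A {\bf generating diagram} is a vertex-oriented trivalent graph whose edges are directed and labelled from $\Q^1(t)$. As in \cite{K1}, it stands for a series in the completed space $\CB(k)$ of uni-trivalent diagrams: expand each $f(e^k)$ in powers of $k$, and replace $k^n$ by $n$ legs attached to one side of the edge. A generating diagram with $2m$ vertices has {\bf gd-degree} $m$.

\begin{definition}
A {\bf pair} $(M,K)$ is a zero-framed knot $K$ in an integral homology three-sphere $M$. Its Alexander polynomial $A(t)$ is normalised by $\bar A=A$ and $A(1)=1$. Its LMO invariant $Z(M,K)\in\CB(k)$ is normalised to be the Kontsevich integral when $M=S^3$. For $m\geq1$, the {\bf $m$th line} $r^{(m)}(M,K)$ is the $(m+1)$-loop part of $\log_\sqcup Z(M,K)$.
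\end{definition}

With $\omega_{2n}$ the wheel with $2n$ spokes, put
\[
Wh(M,K)=\exp_\sqcup\left(\left.\frac12\log\frac{\sinh(h/2)}{(h/2)\,A(e^h)}\right|_{h^{2n}\to\omega_{2n}}\right).
\]
Kricker's theorem says that $Z(M,K)=Wh(M,K)\sqcup\exp_\sqcup(\sum_m r^{(m)})$, and that $r^{(m)}$ is a finite combination of connected generating diagrams with labels $p(t)/A(t)$. Here $p$ may be any Laurent polynomial.

\begin{definition}
A {\bf Seifert matrix} of genus $g$ is a $2g\times2g$ integer matrix $V$ with $\det(V-V^T)=1$. A pair {\bf has Seifert matrix} $V$ if this is the matrix of the Seifert form of some Seifert surface, in some basis. Then $A(t)=t^{-g}\det(tV-V^T)$. Let $\mu_V$ be the minimal polynomial of $\Gamma=(V-V^T)^{-1}V$. The {\bf space of labels} of $V$ is
\[
L_V=\left\{\frac{q(s)}{\mu_V(s)}\ :\ q\in\Q[s],\ \deg q\leq\deg\mu_V\right\}\subset\Q^1(t),
\qquad s=\frac1{1-t}.
\]
\end{definition}

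Its dimension is $1+\deg\mu_V\leq 2g+1$.

\begin{definition}
The {\bf degree} of a Laurent polynomial is the largest absolute value of an exponent in it. Let $a=\deg A$, let $b$ be the multiplicity of $0$ as a root of $\mu_V$, and put $n_V=a+b$.
\end{definition}

\begin{theorem}\label{main}
Let $V$ be a Seifert matrix of genus $g$, and let $m\geq1$.
\begin{enumerate}
\item If $(M,K)$ has Seifert matrix $V$, then $r^{(m)}(M,K)$ is a finite $\Q$-linear combination of connected generating diagrams of gd-degree $m$ labelled from $L_V$. Every such label has the form
\[
\frac{p(t)}{A(t)},\qquad \deg p\ \leq\ n_V\ \leq\ \min(g,\ \rank V-g+1).
\]
\item Conversely, every connected generating diagram of gd-degree $m$ labelled from $L_V$ is a $\Q$-linear combination of $m$th lines of pairs with Seifert matrix $V^{\oplus3m}$. This matrix has the same space of labels as $V$.
\item If $g\geq1$, there is a knot in $S^3$ with Seifert matrix $V$ whose $m$th line cannot be written using only labels $p/A$ with $\deg p<n_V$.
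\end{enumerate}
\end{theorem}

The bounds in (1) do not depend on $m$. The next statement shows that the genus bound is attained on every line and for every Alexander polynomial.

\begin{corollary}\label{sharp}
Let $A$ be an Alexander polynomial, $g\geq\max(1,\deg A)$ and $m\geq1$. There is a knot in $S^3$ of genus $g$, with Alexander polynomial $A$, whose $m$th line requires numerators of degree $g$. Any Seifert matrix $V'$ of this knot, of any genus $g'$, satisfies $\rank V'\geq g'+g-1$.
\end{corollary}

There is also a consequence for the expansion that suggested the rationality conjecture. Let $J_{K,\lambda}$ be the Jones polynomial of $K\subset S^3$ coloured by the $\lambda$-dimensional representation, equal to $1$ on the unknot. By \cite{R1} there are Laurent polynomials $p_j$ with
\[
J_{K,\lambda}(e^h)=\sum_{j\geq0}h^j\,\frac{p_j(e^{\lambda h})}{A(e^{\lambda h})^{2j+1}}.
\]

\begin{corollary}\label{jones}
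If $K$ has a Seifert matrix $V$ of genus $g$, then $\deg p_j\leq2jn_V\leq2jg$ for all $j$.
\end{corollary}

The closest earlier results concern the first line. Ohtsuki expressed the 2-loop polynomial through a spine of a Seifert surface and bounded its degree in each variable by $2g$ \cite[Theorems 4.4 and 4.7]{O}. This corresponds to the bound $\deg p\leq g$ for $m=1$, and to the genus bound on $p_1$ (for which see also \cite{BV1}). Garoufalidis and Teichner found the values of the first line when $\rank V=g$, and deduced that some knots with $A=1$ have no such Seifert matrix \cite{GT}. For the higher lines, the absence of a genus bound is noted in \cite{LV}. Yamaguchi has since studied the second line for $g=1$, $A=1$ \cite{Y1}. He has also proved that, for fixed $m$, $g$ and $A$, the $m$th lines span a finite-dimensional space, and asked what this space is \cite{Y2}. Corollary \ref{span} identifies it, although we do not compute its dimension.

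Our starting point is Kricker's surgery formula, which Garoufalidis and Kricker developed into an invariant lift of $Z$ \cite{GK}. We combine it with the Baker--Campbell--Hausdorff formula of the Aarhus papers \cite{A2}, which March\'e has used at two loops \cite{Ma}. The idea of absorbing the multiplication of strands into a larger Gaussian is taken from Bar-Natan and van der Veen \cite{BV1}. They have proposed that their own invariants should have Gaussian formulae over the homology of a Seifert surface \cite[Dreams 35 and 36]{BV2}; Theorem \ref{seifert} is a formula of that kind for the Kontsevich integral. The alternating sums of Section \ref{realsect} follow the usual pattern of universality proofs, as in \cite{A2,GR,Mo}.

\section{The outline}

\subsection{Surgery presentations adapted to a surface}

We use the string links in the solid torus of \cite{K1}. The solid torus is the complement of an unknot in $S^3$. This unknot bounds a disc $\Delta$, whose part in the solid torus appears in diagrams as a horizontal segment. Diagrams are blackboard-framed, and string links are closed away from $\Delta$. A string link $T$ is {\bf special} if each strand has algebraic intersection zero with $\Delta$ and the linking matrix $\Lambda$ has determinant $\pm1$. Surgery on its closure turns $(S^3,\partial\Delta)$ into a pair, said to be presented by $T$.

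\begin{definition}
A special string link is {\bf adapted}, of genus $g$, if it meets $\Delta$ in exactly $2g$ points, arranged as follows. There are distinct strands $x_1,\dots,x_g$ such that $x_i$ passes first downwards through the $(2i-1)$th point and later upwards through the $2i$th point. The part of $x_i$ between these points is its {\bf middle arc} $v_i$. Tubing $\Delta$ along the middle arcs gives a genus $g$ Seifert surface $F_T$ for the pair presented.
\end{definition}

\begin{lemma}\label{adapt}
Every Seifert surface $F$ of a pair $(M,K)$ is of the form $F_T$, for an adapted string link $T$ presenting $(M,K)$.
\end{lemma}

\pf Choose $g$ disjoint simple closed curves in $F$ with connected complement. Let $N_1,\dots,N_g$ be tubular neighbourhoods of them, each meeting $F$ in an annulus. Do surgery on the curves, with the framings given by $F$. The boundary circles of the annuli now bound meridian discs of the new solid tori, so $F\setminus\bigcup N_i$ closes up to a disc $\Delta$ with boundary $K$. The core $c_i$ of the $i$th new solid torus meets $\Delta$ twice, with opposite signs. Integral surgery on the $c_i$ recovers $M$.

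By the Lickorish--Wallace theorem, a second integral surgery produces $S^3$. Its link can be isotoped off $\Delta\cup\bigcup c_i$. Let $L\subset S^3$ consist of the $c_i$ and the cores of the second surgery. Surgery on $L$ turns $(S^3,\partial\Delta)$ into $(M,K)$.

The annulus $F\cap N_i$ is parallel, in $N_i$, to each of the two annuli into which it cuts $\partial N_i$. These are the tubes around the two arcs into which $\Delta$ cuts $c_i$. Hence $F$ is obtained by tubing $\Delta$ along the arcs $v_i\subset c_i$ that have both ends on the lower side of $\Delta$. Slide the $2g$ intersection points into the required order. Then drag a short piece of each component of $L$, disjoint from the $v_i$, into closing position without crossing $\Delta$. This exhibits $L$ as the closure of a string link of the required shape. Since $H_1(M)=0$, we have $\det\Lambda=\pm1$.
\rtb

For knots in $S^3$, explicit surgery presentations built from the bands of a Seifert surface are used in \cite{O,Y2}.

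\subsection{The plan}

Consider uni-trivalent diagrams with coloured legs and with edges labelled from $\Q^1(t)$. Such a diagram is {\bf plain} if all its labels are $1$. It is {\bf strutless} if every component has a trivalent vertex. For a matrix $H$ over $\Q^1(t)$ write $H^*=\bar H^T$.

\begin{definition}
Let $H=H^*$ be a matrix indexed by the colours, and let $D$ be a strutless diagram. The {\bf contraction} $\con{H}{D}$ is the sum over all ways of joining all the legs of $D$ in pairs. When a leg coloured $i$ is joined to a leg coloured $j$, the label $H_{ij}$ is inserted, directed from the former to the latter. Labels along one edge are multiplied.
\end{definition}

For a Seifert matrix $V$ put
\[
G_V=(1-t)(tV-V^T)^{-1}.
\]
Then $G_V^*=G_V$ and $G_V(1)=0$. This matrix is familiar from the calculation of linking numbers in the infinite cyclic cover \cite{PY}. Write $\Thr$ for the expansion of generating diagrams into $\CB(k)$.

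\begin{theorem}[Seifert formula]\label{seifert}
Let $F$ be a Seifert surface for $(M,K)$, of genus $g$, with Seifert matrix $V$. There is a series $R_F$ of plain strutless diagrams, with legs coloured by $\{1,\dots,2g\}$, such that
\[
Z(M,K)=Wh(M,K)\sqcup\Thr\con{G_V}{R_F}.
\]
\end{theorem}

The series $R_F$ is constructed from an adapted string link $T$, and we do not claim that it is independent of $T$. The construction is the lower route in the following diagram.
\[
\begin{CD}
T @>{\sigma\circ\ZST}>> \exp_\sqcup(\tfrac12[W])\sqcup R @>{\text{integrate}}>> \CI(T)\\
@V{\text{cut into arcs}}VV @. @|\\
\Rt\sqcup\Ra @>{\text{constant contractions}}>> R_F @>{\con{G_V}{\cdot}}>> \CI(T)
\end{CD}
\]
The upper route is Kricker's, and is recalled below. The difficulty with it is that $t$ occurs both in the matrix $W$ and in the remainder $R$, so their contributions to the degree of a label add up. In Section \ref{gausssect} we introduce more variables, and thereby move every occurrence of $t$ into the matrix. When $T$ is adapted, only $2g$ entries of the enlarged matrix involve $t$. Section \ref{seifsect} shows that its inverse is then a constant plus a term that factors through $G_V$.

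The formula has a converse. Let $\CE_m$ be the finite-dimensional space spanned by plain strutless diagrams with $2m$ trivalent vertices and legs coloured by $\{1,\dots,2g\}$. Let $\CE_m^+$ be spanned by those with at least one leg. For $D\in\CE_m$ put
\[
\ell_V(D)=\text{the connected part of }\Thr\con{G_V}{D}.
\]

\begin{theorem}[Realisation]\label{real}
The $m$th lines of the pairs with Seifert matrix $V$ span exactly $\ell_V(\CE_m)$. The $m$th lines of the knots in $S^3$ with Seifert matrix $V$ span exactly $\ell_V(\CE_m^+)$.
\end{theorem}

This is proved in Section \ref{realsect}. The remaining sections deduce Theorem \ref{main}, by linear algebra and the $\mathfrak{sl}_2$ weight system.

\subsection{Notation and conventions}

\

\underline{Spaces of diagrams}

For a finite set of colours $X$, let $\LD(X)$ be spanned by vertex-oriented uni-trivalent diagrams, with legs coloured from $X$ and with directed edges labelled from $\Q^1(t)$. The relations are these:
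\begin{itemize}
\item AS, and IHX at an edge labelled $1$;
\item linearity in each label;
\item reversing an edge replaces its label $f$ by $\bar f$;
\item PUSH: the three outgoing labels at a vertex may all be multiplied by $t$.
\end{itemize}
The map $\Thr:\LD(\emptyset)\to\CB(k)$ respects these relations. Series of strutless diagrams are taken to have finitely many terms with any given number of trivalent vertices. Contraction preserves that number, so it extends to series.

A leg coloured by a vector $\phi\in\Q^X$ is expanded linearly. Joining legs coloured $\phi$ and $\psi$ therefore inserts the label $\phi^TH\psi$. The symbol $[H]$ is the sum, over all $i$ and $j$, of the strut from $i$ to $j$ labelled $H_{ij}$. The map $\chi$ symmetrises legs onto a skeleton, and $\sigma$ is its inverse.

\medskip
\underline{The surgery formula}

Let $T$ be a special string link, with set of strands $X$. The invariant $\ZST(T)$ of \cite[Section 3]{K1} is a product of three kinds of factor. First, there are the Kontsevich integrals of the $q$-tangles into which $T$ is sliced. Second, there is a label $t$, directed upwards, at each point where the skeleton meets $\Delta$. Third, there is a normalising factor, which is plain and group-like and has no term of degree one. There is a unique decomposition
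\[
\sigma\ZST(T)=\exp_\sqcup(\tfrac12[W])\sqcup R
\]
with $W=W^*$ and $R$ strutless. As $W(1)=\Lambda$, the matrix $W$ is invertible over $\Q^1(t)$.

\begin{theorem}[Kricker {\cite[Sections 2.2 and 5.1]{K1}}; see also \cite{GK}]\label{kricker}
If $T$ presents $(M,K)$, then
\[
Z(M,K)=Wh(M,K)\sqcup\Thr\CI(T),\qquad \CI(T)=c_\Lambda\sqcup\con{-W^{-1}}{R}.
\]
Here $c_\Lambda$ is a series of plain diagrams without legs, with constant term $1$, which depends only on the numbers of positive and negative eigenvalues of $\Lambda$.
\end{theorem}

The map $\Thr$ preserves connectedness and Euler characteristic. Hence $r^{(m)}(M,K)$ is the image of the connected part of $\CI(T)$ with $2m$ vertices.

\section{Formal Gaussian integration with plain vertices}\label{gausssect}

\subsection{Contraction in two stages}

Let $\partial_HD$ be defined like $\con HD$, but summing over all ways of joining some of the legs in pairs (possibly none, possibly all). For a rectangular matrix $\Phi$, let $D\circ\Phi$ be the result of the following substitution. Each leg coloured $i$ becomes the sum over $j$ of a leg coloured $j$, with the extra label $\Phi_{ij}$ directed towards its univalent end.

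\begin{lemma}\label{stages}
For Hermitian $H_0$ and $H$, and strutless $D$,
\[
\con{H_0+\Phi H\Phi^*}{D}=\con{H}{(\partial_{H_0}D)\circ\Phi}.
\]
\end{lemma}

\pf On the left, expand every inserted label as $(H_0)_{ij}+\sum_{i',j'}\Phi_{ii'}H_{i'j'}\bar\Phi_{jj'}$. The pairs for which the first term is chosen are those joined by $\partial_{H_0}$. For any other pair, $\Phi_{ii'}H_{i'j'}\bar\Phi_{jj'}$ is the label read along the edge obtained by first substituting and then joining.
\rtb

\begin{remark}\label{congr}
For invertible $S$ we have $G_{S^TVS}=S^{-1}G_V(S^{-1})^T$, and so
\[
\con{G_{S^TVS}}{D}=\con{G_V}{D\circ S^{-1}}.
\]
Thus the existence of $R_F$, and the spaces $\ell_V(\CE_m)$ and $\ell_V(\CE^+_m)$, depend only on the rational congruence class of $V$. A square matrix over a field is congruent to its transpose \cite{DI}. We may therefore compute $V$ in any basis, pushing curves to either side of the surface.
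\end{remark}

\subsection{Cutting a string link into arcs}

Let $T$ be any special string link. A {\bf cutting} of $T$ is a finite set of points on its strands, lying between slices and including all the points of $T\cap\Delta$. It divides the strands into {\bf arcs}. Let $x(u)\in X$ be the strand containing the arc $u$. A cutting determines three matrices.
\begin{itemize}
\item $\Pi$ is the incidence matrix: $\Pi_{ux}$ is $1$ if $x=x(u)$, and $0$ otherwise.
\item $\tau$ is diagonal, with entries $\tau_u=t^n$. Here $n$ is the number of downward passages through $\Delta$, minus the number of upward ones, made by $x(u)$ before it reaches $u$.
\item $Q$ is symmetric. For $u\neq w$, $Q_{uw}$ is half the sum of the signs of the crossings of $u$ with $w$. The entry $Q_{uu}$ is the sum of the signs of the self-crossings of $u$.
\end{itemize}
Put $P=\tau\Pi$. Note that $\tau^*\tau=I$ and $\Pi^TQ\Pi=\Lambda$.

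A cutting also determines two series. To each arc $u$ assign two colours, $y_u$ and $\xi_u$. Form the product that defines $\ZST(T)$, but omit the labels $t$ and leave the skeleton unjoined at the cut points. The result $Z_{\mathrm{cut}}$ is a series of plain diagrams on the arcs. It is group-like, because each factor is. Hence $\sigma Z_{\mathrm{cut}}$, with the legs from $u$ coloured $y_u$, is the exponential of a series of connected diagrams. The struts in this series are its terms of degree one, to which each crossing contributes half its sign. So
\[
\sigma Z_{\mathrm{cut}}=\exp_\sqcup(\tfrac12[Q])\sqcup\Ra,
\]
with $\Ra$ plain and strutless.

Next, let a strand $x$ consist of the arcs $u_1,\dots,u_n$. Write the Baker--Campbell--Hausdorff series as
\[
\log(e^{\xi_{u_1}}\cdots e^{\xi_{u_n}})=\xi_{u_1}+\dots+\xi_{u_n}+B_x,
\]
where the product is concatenation along $x$. Regard $B_x$ as a series of trees with leaves coloured by the $\xi_{u_i}$ and root coloured $x$. Each of these trees has a trivalent vertex. Thus
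\[
\Rt=\exp_\sqcup\Big(\sum_{x\in X}B_x\Big)
\]
is plain and strutless too.

\subsection{The enlarged matrix}

Order the three families of colours as $(x,y,\xi)$, and define
\[
\widehat W=\begin{pmatrix}0&0&\Pi^T\\0&Q&-\tau\\ \Pi&-\tau^*&0\end{pmatrix},\qquad
C_0=\begin{pmatrix}0&0&0\\0&0&\tau\\0&\tau^*&\tau^*Q\tau\end{pmatrix},\qquad
\Phi=\begin{pmatrix}I\\P\\ \tau^*QP\end{pmatrix}.
\]

\begin{theorem}\label{plain}
For any cutting of a special string link, $W=P^*QP$. The matrix $\widehat W$ is invertible over $\Q^1(t)$, with
\begin{equation}\label{Ceq}
C:=-\widehat W^{-1}=C_0-\Phi W^{-1}\Phi^*,
\end{equation}
and
\[
\CI(T)=c_\Lambda\sqcup\con{C}{\Rt\sqcup\Ra}.
\]
\end{theorem}

\pf In $\ZST(T)$, push the labels on each strand to its top. They cancel there, because $T$ is special. Each leg on an arc $u$ is left with the label $\tau_u$, directed towards the skeleton. So $\ZST(T)$ is obtained by concatenating the arcs in $\chi(Y)$, where
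\[
Y=\big(\exp_\sqcup(\tfrac12[Q])\sqcup\Ra\big)\circ\tau.
\]

Call a plain strut joining $\xi_u$ to $x(u)$ a {\it connector}. By \cite[Proposition 5.4]{A2}, $\sigma\ZST(T)$ is the sum of all ways of gluing, for every $u$, all the $y_u$-legs of $Y$ to all the $\xi_u$-legs of
\[
\exp_\sqcup(\text{the sum of the connectors})\sqcup\Rt.
\]
We recall why, in order to see that labels do no harm. Symmetrising legs onto $u_1,\dots,u_n$ and concatenating is the same as gluing those legs to $e^{\xi_{u_1}}\cdots e^{\xi_{u_n}}$, drawn as struts planted on $x$. By STU this product is the exponential, under concatenation, of the planted trees $\sum\xi_{u_i}+B_x$. That is $\chi$ of their disjoint-union exponential. None of these steps touches $Y$.

Now sort the gluings. The roots of $\Rt$ remain as legs. Every other leg of $\Rt\sqcup\Ra$ is involved in exactly one of the following.
\begin{enumerate}
\item A leg $y_u$ of $\Ra$ is glued to a leaf $\xi_u$. The label, from leg to leaf, is $\tau_u$.
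\item Leaves $\xi_u$ and $\xi_w$ are glued to the two ends of a strut of $Y$. The label, from the first to the second, is $\bar\tau_uQ_{uw}\tau_w$.
\item A leg $y_u$ of $\Ra$ is glued to a connector. It becomes a leg $x(u)$ with outward label $\tau_u$.
\item A leaf $\xi_u$ is glued to a strut of $Y$ whose other end $y_w$ is glued to a connector. It becomes a leg $x(w)$ with outward label $\bar\tau_uQ_{uw}\tau_w$.
\end{enumerate}
The remaining struts of $Y$ have connectors at both ends. The factorials in the two exponentials of struts cancel the choices among equal struts, and the factor $\frac12$ cancels the choice of an end in (2) and (4). Thus each pattern of (1)--(4) occurs once, multiplied by $\exp_\sqcup(\frac12[P^*QP])$. Cases (1) and (2) make up $\partial_{C_0}$. The roots and cases (3) and (4) make up the substitution $\Phi$. Hence
\[
W=P^*QP,\qquad R=\big(\partial_{C_0}(\Rt\sqcup\Ra)\big)\circ\Phi.
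\]
Lemma \ref{stages} now gives
\[
\con{-W^{-1}}{R}=\con{C_0-\Phi W^{-1}\Phi^*}{\Rt\sqcup\Ra}.
\]

Finally, multiplying out the blocks,
\[
\widehat W\Phi=\begin{pmatrix}W\\0\\0\end{pmatrix},\qquad
\widehat WC_0=\begin{pmatrix}0&P^*&P^*Q\tau\\0&-I&0\\0&0&-I\end{pmatrix}.
\]
Since $\Phi^*=(I,\ P^*,\ P^*Q\tau)$, it follows that $\widehat W(C_0-\Phi W^{-1}\Phi^*)=-I$.
\rtb

\section{The Seifert formula}\label{seifsect}

In this section $T$ is adapted, and is cut only where it meets $\Delta$. Then $\tau_u=t$ on the middle arcs and $\tau_u=1$ on all the others. Let $E$ be the matrix whose $2g$ columns are the coordinate vectors of the colours $y_{v_1},\dots,y_{v_g},\xi_{v_1},\dots,\xi_{v_g}$. Put
\[
C_1=C(1),\qquad \Psi=C_1E,\qquad N=\begin{pmatrix}0&I_g\\0&0\end{pmatrix}.
\]
These are constant matrices, and $C_1$ is symmetric.

\subsection{A topological interpretation of $C_1$}

\begin{lemma}\label{Vlem}
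The matrix $V=E^TC_1E-N$ is a Seifert matrix of $F_T$. It depends only on $\Pi$, $Q$ and the list of middle arcs.
\end{lemma}

\pf Let $\alpha_i$ be a meridian of the $i$th tube, linking $x_i$ positively. Let $\beta_i$ run along that tube as a blackboard parallel of $v_i$, and close up along the segment of $\Delta$ between the two adjacent ends of the tube. This closing segment creates no crossing. The curves $\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ are a basis of $H_1(F_T)$.

The tubes are attached below $\Delta$, so their insides lie on the same side of $F_T$ as the upper side of $\Delta$. Let $\gamma^+$ be the push-off of a curve $\gamma$ to that side. Before the surgery,
\[
\lk(\alpha_i^+,\alpha_j)=\lk(\alpha_i^+,\beta_j)=0,\qquad
\lk(\beta_i^+,\alpha_j)=\delta_{ij},\qquad
\lk(\beta_i^+,\beta_j)=Q_{v_iv_j}.
\]
For $i=j$ the last equation holds because, along $\beta_i$, the normal to $F_T$ lies in the plane of the diagram, and so gives the blackboard framing. These linking numbers form the matrix $E^TC_0(1)E-N$.

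Counting crossings with a surgery component $x$ gives $\lk(\alpha_i,x)=\Pi_{v_ix}$ and $\lk(\beta_i,x)=(Q\Pi)_{v_ix}$. (A self-crossing of $v_i$ gives two crossings of $\beta_i$ with $v_i$.) These numbers form the matrix $\Theta=E^T\Phi(1)$. Surgery changes the matrix of linking numbers by $-\Theta\Lambda^{-1}\Theta^T$. So the Seifert matrix in $M$ is
\[
E^T\big(C_0(1)-\Phi(1)\Lambda^{-1}\Phi(1)^T\big)E-N,
\]
which equals $E^TC_1E-N$ by (\ref{Ceq}).
\rtb

\subsection{The dependence on $t$}

\begin{lemma}\label{wood}
With this $V$, we have $C=C_1+\Psi G_V\Psi^T$.
\end{lemma}

\pf The only entries of $\widehat W$ that involve $t$ are $-t$ at $(y_{v_i},\xi_{v_i})$ and $-t^{-1}$ at $(\xi_{v_i},y_{v_i})$. Thus
\[
C^{-1}=C_1^{-1}+EJE^T,\qquad J=(t-1)N+(t^{-1}-1)N^T.
\]
Over $\Q(t)$ we have $J^{-1}=(N^T-tN)/(t-1)$. The symmetric matrix $E^TC_1E$ equals both $V+N$ and $V^T+N^T$. Therefore
\[
J^{-1}+E^TC_1E=\frac{N^T-tN+t(V+N)-(V^T+N^T)}{t-1}=-G_V^{-1}.
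\]
Substitute this into the Woodbury identity
\[
(C_1^{-1}+EJE^T)^{-1}=C_1-C_1E\,(J^{-1}+E^TC_1E)^{-1}E^TC_1
\]
to obtain the result.
\rtb

\pfof{Theorem \ref{seifert}} Choose $T$ by Lemma \ref{adapt}. By Remark \ref{congr} we may take $V$ as in Lemma \ref{Vlem}. Put
\[
R_F=c_\Lambda\sqcup\big(\partial_{C_1}(\Rt\sqcup\Ra)\big)\circ\Psi.
\]
This series is strutless. It is plain because $C_1$ and $\Psi$ are constant. Theorem \ref{plain} and Lemmas \ref{wood} and \ref{stages} give
\begin{equation}\label{lift}
\CI(T)=\con{G_V}{R_F}\quad\text{in }\LD(\emptyset).
\end{equation}
Now apply Theorem \ref{kricker}.
\rtb

\begin{remark}
Equation (\ref{lift}) holds before $\Thr$ is applied. So it also describes the integral from which the lift of \cite{GK} is built. This is more information, since $\Thr$ is not injective \cite{P}. Moreover, its proof uses only that $\det\Lambda\neq0$. It therefore holds for null-homologous knots in rational homology spheres, the setting of \cite{Mo}, where $V$ has rational entries.
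\end{remark}

The next section needs one more fact. Let $\Psi_y$ consist of the $y$-rows of $\Psi$.

\begin{lemma}\label{rank}
The matrix $\Psi_y$ has rank $2g$.
\end{lemma}

\pf Suppose that $\Psi\phi=(z_x,0,z_\xi)$. Write $E\phi=(0,\phi',\phi'')$, where $\phi'$ and $\phi''$ are supported on the middle arcs. The equation $\widehat W(1)\Psi\phi=-E\phi$ reads
\[
\Pi^Tz_\xi=0,\qquad z_\xi=\phi',\qquad \Pi z_x=-\phi''.
\]
A strand has at most one middle arc, so the first two equations give $\phi'=0$. By the third, $\phi''$ is constant along each strand. Every strand has an arc that is not a middle arc, so $\phi''=0$.
\rtb

\section{Realisation}\label{realsect}

This section proves Theorem \ref{real}. By Theorem \ref{seifert}, $r^{(m)}(M,K)=\ell_V(D)$, where $D$ is the part of $R_F$ with $2m$ trivalent vertices. So the $m$th lines lie in $\ell_V(\CE_m)$. We must show that they span it.

Every Seifert matrix is realised by a surface in $S^3$. Choose an adapted string link for such a surface. Add $6m$ split unknotted strands with framing $+1$, and $6m$ with framing $-1$. This changes neither the pair nor the surface. Call the result $T$, cut it where it meets $\Delta$, and use the notation of Section \ref{seifsect}.

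\subsection{Inserting commutators}

A {\it tripod} is a connected diagram with one trivalent vertex and three legs.

\begin{lemma}\label{tripods}
Let $D_0$ be a disjoint union of $2m$ plain tripods, with legs coloured by the $y_u$. The connected part of $\Thr\con{C}{D_0}$ is a linear combination of $m$th lines of pairs with Seifert matrix $V$.
\end{lemma}

\pf For each tripod, bring pieces of its three arcs (which need not be distinct) into a small box, where they run upwards side by side. This can be done by a regular isotopy away from $\Delta$, which does not change $Q$. For $I\subset\{1,\dots,2m\}$, let $T_I$ be obtained by inserting in each box $j\in I$ the commutator of two pure braids: the full twist of the first two strands and the full twist of the last two. The linking numbers of this commutator vanish. Hence every $T_I$ is adapted and has the same $Q$, $\Lambda$ and $W$ as $T$. By Lemma \ref{Vlem} it presents a pair $(M_I,K_I)$ with Seifert matrix $V$.

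The Kontsevich integrals of the two twists begin $1+t_{12}$ and $1+t_{23}$, where $t_{ij}$ is a chord. So that of the commutator is $1+[t_{12},t_{23}]$ plus terms of degree at least three. By STU, $[t_{12},t_{23}]$ is a tripod, up to sign. The integral is group-like and has no term of degree one. Its image under $\sigma$ is therefore strutless, of the form
\[
R_j=1\pm(\text{tripod})+(\text{terms with at least two trivalent vertices}).
\]

Refine the cutting by adding the six end points of each box. Theorem \ref{plain} gives
\[
\CI(T_I)=c_\Lambda\sqcup\Big\langle C'\,\Big|\,R'\sqcup\bigsqcup_{j\in I}R_j\Big\rangle,
\]
where $C'$ and $R'$ do not depend on $I$, and $R'$ has constant term $1$. In $\sum_I(-1)^{|I|}\CI(T_I)$ the last factor is replaced by $\bigsqcup_j(1-R_j)$. The part of this sum with $2m$ vertices is thus, up to sign, the contraction of the $2m$ tripods by $C'$.

By (\ref{Ceq}), the entry of $C'$ at $(y_u,y_w)$ is $-\tau_u(W^{-1})_{x(u)x(w)}\bar\tau_w$. This is also the entry of $C$ at the original arcs containing $u$ and $w$. So the contraction is $\con{C}{D_0}$. Its threaded connected part is $\pm\sum_I(-1)^{|I|}r^{(m)}(M_I,K_I)$.
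\rtb

\subsection{Homology spheres}

Let $D\in\CE_m$ be a diagram. Cut each edge that joins two trivalent vertices. This leaves $2m$ tripods, whose legs we number from $1$ to $6m$. Let $\kappa_{ij}=1$ if legs $i$ and $j$ are the two halves of a cut edge, and $\kappa_{ij}=0$ otherwise. If $i$ is a leg of $D$, let $\phi_i\in\Q^{2g}$ be the coordinate vector of its colour. Otherwise let $\phi_i=0$.

We claim that there are rational combinations $\eta_i$ of the colours $y_u$ with
\begin{equation}\label{gram}
\eta_i^TC\eta_j=\kappa_{ij}+\phi_i^TG_V\phi_j.
\end{equation}
The added unknots form a direct summand of $\widehat W$. On their $y$-colours the rows of $\Psi$ vanish, and $C$ is diagonal with $6m$ entries $1$ and $6m$ entries $-1$. By Lemma \ref{rank} we can choose $\eta_i'$, supported on the other arcs, with $\Psi^T\eta_i'=\phi_i$. The $y$-colours of the unknots have a rational basis $\epsilon_i,\epsilon_i'$ in which $\epsilon_i^TC\epsilon'_j=\delta_{ij}$ and $\epsilon_i^TC\epsilon_j=\epsilon_i'^TC\epsilon'_j=0$. Put
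\[
\eta_i=\eta_i'+\epsilon_i+\frac12\sum_j\big(\kappa_{ij}-\eta_i'^TC_1\eta_j'\big)\epsilon_j'.
\]
Then (\ref{gram}) follows from Lemma \ref{wood}.

Colour the $i$th leg of the tripods by $\eta_i$, and contract by $C$. By (\ref{gram}), a pairing contributes only if it rejoins all the cut edges. So the result is $\con{G_V}{D}$. By Lemma \ref{tripods} and linearity, $\ell_V(D)$ lies in the span of the $m$th lines. This proves the first statement of Theorem \ref{real}.

\subsection{The three-sphere}

Let $\pi$ be the projection of $\CB(k)$ that deletes the diagrams without legs. Since $G_V(1)=0$, it fixes $\ell_V(D)$ when $D$ has a leg. It kills $\ell_V(D)$ when $D$ has none. Thus $\pi\ell_V(\CE_m)=\ell_V(\CE_m^+)$. The lines of a knot in $S^3$ are fixed by $\pi$. So it is enough to show the following: if $(M,K)$ has Seifert matrix $V$, then $\pi r^{(m)}(M,K)$ is the $m$th line of a knot in $S^3$ with Seifert matrix $V$.

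We quote two results on claspers. The degree of a clasper is its number of trivalent vertices away from the leaves.
\begin{enumerate}
\item[(a)] For each $n\geq1$, homology spheres modulo surgery on connected claspers of degree $n$ form a group under connected sum (Goussarov \cite{Go} and Habiro \cite{H}; see also \cite{HM}).
\item[(b)] Surgery on a connected clasper of degree $n>2m$, whose leaves are null-homologous in the knot complement, does not change $r^{(m)}$. Indeed, the change is an alternating sum over the subsets of $n$ such claspers of degree one \cite{GGP}, and $r^{(m)}$ vanishes on these sums \cite[Theorem 1 and its corollary]{GR}.
\end{enumerate}

By (a) there is a homology sphere $M'$ such that a sequence of surgeries on connected claspers of degree $2m+1$ turns $M\#M'$ into $S^3$. Connected sum with $M'$ multiplies $Z$ by a series without legs, so it does not change $\pi r^{(m)}$. A Seifert surface is a thickened graph, so each clasper in turn can be isotoped off it. The leaves are then null-homologous in the knot complement, and (b) applies. Clasper surgery preserves the linking numbers of curves disjoint from the clasper, so $V$ is unchanged. This completes the proof of Theorem \ref{real}.
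\rtb

\section{The space of labels}

\subsection{The resolvent}

Write $\Omega=V-V^T$. Since $tV-V^T=\Omega(I-(1-t)\Gamma)$ and $s=1/(1-t)$, we have
\begin{equation}\label{resolv}
G_V=(s-\Gamma)^{-1}\Omega^{-1},\qquad
\det(s-\Gamma)=\frac{t^gA(t)}{(1-t)^{2g}}.
\end{equation}
The points $t=\infty$ and $t=0$ correspond to $s=0$ and $s=1$.

\begin{lemma}\label{labels}
The space $L_V$ is spanned by $1$ and the entries of $G_V$. Its elements have the form $p/A$ with $\deg p\leq n_V$. Moreover $n_V\leq\min(g,\rank V-g+1)$, and $n_V=g$ if $\Gamma$ has a cyclic vector.
\end{lemma}

\pf Let $d=\deg\mu_V$. Dividing $\mu_V(s)-\mu_V(\Gamma)$ by $s-\Gamma$ gives
\[
(s-\Gamma)^{-1}=\sum_{j=0}^{d-1}\frac{q_j(s)}{\mu_V(s)}\,\Gamma^j,
\]
with $q_j$ monic of degree $d-1-j$. These $d$ powers of $\Gamma$ are linearly independent. So the entries of $G_V$ span the fractions $q/\mu_V$ with $\deg q<d$. This proves the first statement. As $G_V$ is Hermitian, it also shows that $L_V$ is closed under $f\mapsto\bar f$.

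Let $f\in L_V$. Since $\mu_V$ divides $\det(s-\Gamma)$, we can write $f=q(s)/\det(s-\Gamma)$ with $\deg q\leq2g$. By (\ref{resolv}), $p=fA$ is a Laurent polynomial. Both $f$ and $\bar f$ are $O(t^b)$ as $t\to\infty$, so $\deg p\leq a+b$.

By (\ref{resolv}) again, $0$ has algebraic multiplicity $g-a$ as an eigenvalue of $\Gamma$. Hence $b\leq g-a$, with equality when $\Gamma$ has a cyclic vector. There are $2g-\rank V$ nilpotent Jordan blocks. If there is at least one, the largest has size $b$, so
\[
b+(2g-\rank V-1)\leq g-a.
\]
This says that $n_V\leq\rank V-g+1$. If there is none, that inequality follows from $n_V\leq g$.
\rtb

\subsection{A generic Seifert matrix}

Let $g\geq1$. An Alexander polynomial of degree at most $g$ can be written $A=1+\sum_{i=1}^gc_i(t-2+t^{-1})^i$ with $c_i\in\Z$. Let $\epsilon_1,\dots,\epsilon_g$ be the standard basis of $\Z^g$. Let $U$ be the shift, with $U\epsilon_i=\epsilon_{i+1}$ and $U\epsilon_g=0$. Let $Y$ be diagonal with entries $(-1)^{i-1}c_i$. Put
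\[
V_{A,g}=\begin{pmatrix}\epsilon_1\epsilon_1^T&I+U\\U^T&Y\end{pmatrix}.
\]

\begin{lemma}\label{generic}
This is a Seifert matrix with Alexander polynomial $A$, and its matrix $\Gamma$ has a cyclic vector.
\end{lemma}

\pf Here $\Omega=N-N^T$, and
\[
\Gamma=\begin{pmatrix}-U^T&-Y\\ \epsilon_1\epsilon_1^T&I+U\end{pmatrix}.
\]
Start from $(\epsilon_g,0)$ and apply $\Gamma$ repeatedly. Up to sign, and modulo earlier vectors, this produces $(\epsilon_{g-1},0),\dots,(\epsilon_1,0),(0,\epsilon_1),\dots,(0,\epsilon_g)$. So $(\epsilon_g,0)$ is cyclic. Taking a Schur complement,
\[
\frac{\det(s-\Gamma)}{s^g(s-1)^g}
=1+\epsilon_1^T(s+U^T)^{-1}Y(s-1-U)^{-1}\epsilon_1
=1+\sum_i\frac{c_i}{s^i(s-1)^i}.
\]
Since $1/(s(s-1))=t-2+t^{-1}$, comparison with (\ref{resolv}) finishes the proof.
\rtb

\begin{corollary}\label{span}
The $m$th lines of the knots in $S^3$ with Alexander polynomial $A$ and genus at most $g$ span exactly $\ell_{V_{A,g}}(\CE_m^+)$.
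\end{corollary}

\pf Write $V=V_{A,g}$. By Theorem \ref{real} it suffices to show that $\ell_{V'}(\CE_m^+)\subset\ell_V(\CE_m^+)$ for every Seifert matrix $V'$ of genus $g$ with Alexander polynomial $A$. Choose a basis in which $V'-V'^T=\Omega$. Then $\Gamma-\frac12$ and $\Gamma'-\frac12$ lie in $\mathfrak{sp}_{2g}(\mathbb C)$ and have the same characteristic polynomial. The first is regular, since it has a cyclic vector. By Kostant \cite{Ko}, each level set of the invariant polynomials on a complex semisimple Lie algebra is the closure of the orbit of any regular element in it. So $V'$ is a limit of matrices $S^TVS$ with $S\in Sp_{2g}(\mathbb C)$.

Take $D\in\CE_m^+$. By Remark \ref{congr}, $\ell_{S^TVS}(D)$ lies in $\ell_V(\CE_m^+)\otimes\mathbb C$. In each degree, $\ell_{V'}(D)$ is a polynomial function of $\Gamma'$, because $G_{V'}=\sum_j(1-t)^{j+1}\Gamma'^j\Omega^{-1}$. Hence every truncation of $\ell_{V'}(D)$ lies in the corresponding truncation of $\ell_V(\CE_m^+)$. Truncation in a high enough degree is injective on the finite-dimensional space $\ell_V(\CE_m^+)+\Q\,\ell_{V'}(D)$. The inclusion follows.
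\rtb

\begin{example}
Let $g=m=1$. With two colours every tripod vanishes, and $\CE_1^+$ is spanned by one H-shaped diagram and three wheels with two spokes. The wheels involve only $G_V+G_V^T$, which is a constant matrix times $(t-2+t^{-1})/A$. So the span has two generators. This agrees with the dimension found in \cite{Y2}.
\end{example}

\section{The $\mathfrak{sl}_2$ weight system}

To see that a degree is really attained in $\CB(k)$, we evaluate diagrams on a Lie algebra, as in \cite{R2}. Give $\mathfrak{sl}_2$ its trace form and its standard basis $\mathsf H,\mathsf E,\mathsf F$. Let $w$ be the associated weight system, with $z\mathsf H/2$ placed on every leg. It sends a series of connected diagrams of fixed loop number to a power series in $z$. Put $t=e^z$.

The adjoint action of $z\mathsf H/2$ has eigenvalues $0$ and $\pm z$. So on a generating diagram of gd-degree $m$, the value of $w$ is a sum over {\it states}. A state puts $\mathsf H,\mathsf E,\mathsf F$, in some order, on the three half-edges at each vertex. Each edge must either have $\mathsf H$ at both ends, or have $\mathsf E$ at one end and $\mathsf F$ at the other. Edges of the second kind are {\it root edges}, and every state has exactly $2m$ of them. The weight of a state is the product of:
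\begin{itemize}
\item a non-zero constant depending only on $m$;
\item a sign for each vertex, given by the cyclic order of $\mathsf H,\mathsf E,\mathsf F$;
\item $f(1)$ for each edge of the first kind, where $f$ is its label;
\item $f(t)$ for each root edge, where $f$ is its label read from $\mathsf E$ to $\mathsf F$.
\end{itemize}
(The opposite convention for attaching legs exchanges the roles of $\mathsf E$ and $\mathsf F$.) This has an immediate consequence.

\begin{lemma}\label{growth}
On a generating diagram of gd-degree $m$ with labels $p/A$, $\deg p\leq n$, the value of $w$ is a Laurent polynomial of degree at most $2mn$, divided by $A^{2m}$. In particular it is $O(t^{2m(n-a)})$ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{extremal}
If $g\geq1$, there is $D\in\CE_m^+$ such that $t^{-2mb}\,w(\ell_V(D))$ has a non-zero limit as $t\to\infty$.
\end{lemma}

\pf Suppose first that $b\geq1$. Let $K_0$ and $K_1$ be the generalised eigenspaces of $\Gamma$ for $0$ and $1$. By (\ref{resolv}), $G_V=t^b\,\Xi+O(t^{b-1})$ at infinity, where $\Xi\neq0$ has image in $K_0$. Since $G_V(t^{-1})=G_V(t)^T$, the leading coefficient of the pole at $t=0$ is $\Xi^T$. So $\Xi^T$ has image in $K_1$. As $K_0\cap K_1=0$, we can choose $\phi\perp K_1$ and $\psi\perp K_0$ in $\Q^{2g}$ with $\phi^T\Xi\psi\neq0$. Then
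\[
\phi^T\Xi\phi=\psi^T\Xi\phi=\psi^T\Xi\psi=0.
\]

Let $D$ be the union of $m$ H-shaped diagrams, in which every vertex has the cyclic order (inner edge, leg $\phi$, leg $\psi$). A state on a term of $\con{G_V}{D}$ contributes to order $t^{2mb}$ only if all its root edges grow like $t^b$. So the inner edges carry $\mathsf H$, and every other edge joins a $\phi$-leg carrying $\mathsf E$ to a $\psi$-leg carrying $\mathsf F$. Each pairing of the $\phi$-legs with the $\psi$-legs has exactly one such state. All these states contribute the same non-zero multiple of $(\phi^T\Xi\psi)^{2m}$. At least one of the pairings is connected, namely one that forms a cycle through all the vertices. So the limit is non-zero.

Now suppose that $b=0$. Then $V$ is invertible and $G_V(\infty)=-V^{-1}$. The matrix $V$ is not skew-symmetric, because $\det(2V)\neq1$. So there is a vector $\phi$ with $\phi^TV^{-1}\phi\neq0$. The function $f=\phi^TG_V\phi$ satisfies $\bar f=f$, $f(1)=0$ and $f(\infty)\neq0$. Let $D$ be a strut with $m$ bubbles inserted and both ends coloured $\phi$. On $\mathfrak{sl}_2$ a bubble acts as a non-zero scalar. So $w(\ell_V(D))$ is a non-zero multiple of $f(t)+f(1)+f(t^{-1})=2f(t)$.
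\rtb

\section{The sharp rationality theorem}

\pfof{Theorem \ref{main}}

(1) By Theorem \ref{seifert}, $r^{(m)}(M,K)=\ell_V(D)$ for some $D\in\CE_m$. Since $D$ is strutless, an edge of $\con{G_V}{D}$ is either an inner edge of $D$ or the result of joining one pair of legs. Since $D$ is plain, its label is $1$ in the first case and a single entry of $G_V$ in the second. Now apply Lemma \ref{labels}.

(2) The matrices $V$ and $V'=V^{\oplus3m}$ give the same minimal polynomial, so $L_{V'}=L_V$. The matrix $G_{V'}$ consists of $3m$ diagonal blocks equal to $G_V$. Reserve one block for each edge of the given generating diagram. By Lemma \ref{labels} and linearity, we may assume that each label is $1$ or an entry $(G_V)_{ij}$. Cut each edge of the latter kind, and give the two new legs the colours $i$ and $j$ of its block. Let $D$ be the resulting plain diagram. The only pairing that can contribute to $\con{G_{V'}}{D}$ is the one that restores the cut edges. So the given diagram is $\ell_{V'}(D)$, and Theorem \ref{real} applies.

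(3) Suppose that the $m$th line of every knot in $S^3$ with Seifert matrix $V$ could be written with $\deg p<n_V$. By Theorem \ref{real}, so could every element of $\ell_V(\CE_m^+)$. By Lemma \ref{growth}, $w$ would be $O(t^{2m(b-1)})$ on that space. This contradicts Lemma \ref{extremal}.
\rtb

\pfof{Corollary \ref{sharp}} By Lemmas \ref{labels} and \ref{generic}, $V=V_{A,g}$ has $n_V=g$. Take the knot given by Theorem \ref{main}(3). If $V'$ is any Seifert matrix for it, of genus $g'$, then part (1) forces $g\leq\min(g',\rank V'-g'+1)$.
\rtb

\pfof{Corollary \ref{jones}} The unnormalised coloured Jones polynomial is obtained from $Z(S^3,K)$ as follows \cite{LM}. Apply the $\mathfrak{sl}_2$ weight system, with a factor $h^d$ in degree $d$. Then symmetrise, and take the trace in the $\lambda$-dimensional representation.

An invariant element of the symmetric algebra of $\mathfrak{sl}_2$ is determined by its value $f(\lambda)$ at $\lambda\mathsf H/2$. The trace of its symmetrisation is
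\[
\frac{\partial_\lambda}{\sinh\partial_\lambda}\big(\lambda f(\lambda)\big).
\]
To check this, average $e^{u\mathsf H}$ over conjugation by $SU(2)$. The coefficients of the powers of $u$ span the invariants. For this average $f=\sinh(u\lambda)/(u\lambda)$, and both sides equal $\sinh(u\lambda)/\sinh u$.

The wheel $\omega_{2n}$ evaluates to $2(\lambda h)^{2n}$. A diagram of the $m$th line with $l$ legs has degree $m+l$. Put $t=e^{\lambda h}$ and $\vartheta=t\,d/dt$. Dividing by the value of the unknot gives
\[
J_{K,\lambda}(e^h)=\frac{2\sinh(h/2)}{h\,(t^{1/2}-t^{-1/2})}\;\frac{h\vartheta}{\sinh h\vartheta}
\left(\frac{t^{1/2}-t^{-1/2}}{A(t)}\,\exp\sum_{m\geq1}h^mw(r^{(m)})\right).
\]
By Theorem \ref{main}(1) and Lemma \ref{growth}, $w(r^{(m)})$ is $O(t^{2mb})$ at infinity. The operator $\vartheta$ does not increase the order of growth of a rational function of $t^{1/2}$. So the coefficient $p_j/A^{2j+1}$ of $h^j$ is $O(t^{2jb-a})$. The same estimate holds at $t=0$, with $t^{-1}$ in place of $t$. Hence $\deg p_j\leq(2j+1)a+2jb-a=2jn_V$.
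\rtb

\end{document}
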